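\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\one}{\bm{1}}
\newcommand{\rms}[1]{\|#1\|_{\mathrm{rms}}}
\allowdisplaybreaks

\begin{document}
\title{The Optimal Convergence Rate for\\ Distributed Stochastic Nonconvex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many rounds a network of $n$ agents needs to reach $\E\|\nabla f\|^2\le\epsilon$, where $f$ is the average of $L_f$-smooth nonconvex local functions and each agent draws one stochastic gradient of variance $\sigma^2$ per round. For initial gap $\Delta$ and networks with condition number at most $\chi\in[2,n^2]$, the answer is, up to absolute constants,
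\[
\frac{L_f\Delta}{\epsilon}\Big(\frac{\sigma^2}{n\epsilon}+\sqrt{\chi}\log\Big(2+\frac{\sigma^2}{\chi\epsilon}\Big)\Big)+\sqrt{\chi}\log\Big(2+\frac{n}{\sqrt{\chi}}\Big).
\]
The upper bound is attained by a primal--dual stochastic gradient descent (SGD) algorithm that communicates one variable and needs no bound on data heterogeneity. The lower bound holds for all randomized algorithms. It exceeds the known lower bound by a logarithmic factor, so the known bound is not attainable, and the optimal transient time for linear speedup is of order $n\chi\log^2(2+n/\sqrt\chi)$. We also determine the optimal rate under the Polyak--{\L}ojasiewicz (P--{\L}) condition, and the complexity of both problems on each individual vertex-transitive network.
\end{abstract}

\section{Introduction}
Let $n$ agents sit at the vertices of an undirected graph $\calG$, and let agent $i$ hold a smooth, possibly nonconvex function $f_i:\R^p\to\R$. Their common task is
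\begin{align}\label{eq:prob}
\min_{x\in\R^p} f(x)=\frac1n\sum_{i=1}^n f_i(x).
\end{align}
An agent sees its own function only through stochastic gradients, and it can talk only to its neighbors. The quality of the network is usually measured by the condition number $\chi$ of a weighted Laplacian of $\calG$, which is the inverse spectral gap of the associated mixing matrix. This paper asks for the least number of rounds in which \eqref{eq:prob} can be solved to a given accuracy.

\subsection{Literature Review}
Yi, Zhang, Yang, Chai, and Johansson \cite{yi} proved that a primal--dual SGD algorithm has the rate $\calO(1/\sqrt{nT})+\calO(n/T)$ after $T$ rounds, on any connected graph and without any bound on the differences between the $f_i$. Under the P--{\L} condition, and with each $f_i$ bounded below, they obtained $\calO(1/(nT))+\calO(1/T^2)$. The leading terms are those of centralized minibatch SGD, a property called linear speedup. The number of rounds after which they dominate is called the transient time. In the nonconvex case it is $n^3$ times an unspecified network factor in \cite{yi}, $\calO(n^3\chi^2)$ in \cite{alghunaim}, and $\calO(n^{5/3}\chi)$ in \cite{huang}.

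Lu and De Sa \cite{lu} and Yuan et al.\ \cite{yuan} proved the lower bound
\begin{align}\label{eq:old}
\Omega\Big(\frac{L_f\Delta}{\epsilon}\Big(\frac{\sigma^2}{n\epsilon}+\sqrt\chi\Big)\Big)
\end{align}
for zero-respecting algorithms, which corresponds to the transient time $n\chi$. Their algorithms match \eqref{eq:old} up to logarithmic factors that involve $n$ and a measure of heterogeneity. Recent extensions, such as \cite{chen}, are also optimal in communication only up to logarithms. Tyurin and Richt\'arik \cite{tr} used spanning trees to replace $\sqrt\chi$ by the diameter, which is optimal if only $f$ is assumed to be smooth. For identical $f_i$ they described the complexity on each graph in terms of the sizes of its balls, within a factor $\log n$.

Under the P--{\L} condition, the complexity for a single agent was settled in \cite{yue,masiha,ou}. For networks, a lower bound for exact gradients is given in \cite{bai}. The stochastic bounds in \cite{yuan} differ by logarithms and by the condition number of $f$.

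A necessary logarithm is known in a different setting. Yarmoshik and Klimenko \cite{yk} proved one for deterministic strongly convex problems on time-varying networks, when the $f_i$ are much less smooth than $f$. They credit a 2026 note with the static case, obtained by replacing the edges of an expander with paths. We use the same kind of graph. In our setting all $f_i$ are equally smooth, and the logarithm is caused by the noise.

These results leave three questions.

(Q1) Is \eqref{eq:old} attainable? If not, what are the optimal rate and transient time?

(Q2) What is the optimal rate under the P--{\L} condition?

(Q3) What is the complexity on a given network, rather than on the worst one?

\subsection{Main Contributions}
We answer (Q1) and (Q2) up to absolute constants, and we answer (Q3) for vertex-transitive networks.

(i) Theorem~\ref{thm:up} bounds the complexity of a primal--dual SGD algorithm on every connected graph. The cost of noise is added to $\sqrt\chi$ through a single averaging radius, and no measure of heterogeneity appears, even inside a logarithm.

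(ii) Theorem~\ref{thm:low} gives a lower bound on every connected graph, for all randomized algorithms with any number of local steps per round. For identical $f_i$ and unit computation and link times, it removes the factor $\log n$ lost in \cite{tr}.

(iii) Theorem~\ref{thm:opt} shows that the two bounds coincide in the worst case, for all $n\ge2$, $\chi\ge2$, and $\sigma\ge0$. In particular \eqref{eq:old} is not attainable. Theorem~\ref{thm:pl} gives the corresponding result under the P--{\L} condition.

(iv) Theorem~\ref{thm:vt} determines both complexities on every vertex-transitive graph.

Table~\ref{tab} compares the nonconvex results.

\begin{table}[ht]
\caption{Nonconvex problems, with $s=\sigma^2/\epsilon$, diameter $D$, and $2\le\chi\le n^2$.}\label{tab}
\centering\small
\begin{tabular}{c|c|c}
\hline
Reference & Rounds per unit of $L_f\Delta/\epsilon$ & Transient time\\
\hline
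\cite{yi} & -- & $\calO(n^3)$ times a network factor\\
\cite{huang} & -- & $\calO(n^{5/3}\chi)$\\
\cite{lu,yuan} & $\Omega(s/n+\sqrt\chi)$, $\tilde\calO(s/n+\sqrt\chi)$ & $\Omega(n\chi)$, $\tilde\calO(n\chi)$\\
\cite{tr} & $\calO(s/n+D)$ & $\calO(nD^2)$\\
\hline
This paper & $\Theta(s/n+\sqrt\chi\log(2+s/\chi))$ & $\Theta(n\chi\log^2(2+n/\sqrt\chi))$\\
\hline
\end{tabular}
\end{table}

\subsection{Outline}
Section~\ref{sec:alg} describes the model and the algorithm, Section~\ref{sec:main} states the results, and Section~\ref{sec:conc} concludes. The proofs are collected in the appendix.

\noindent{\bf Notations}: $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. The graph distance is $\dist$, the diameter is $D$, and $B_i(r)=\{i':\dist(i,i')\le r\}$. We set $V^{\min}(r)=\min_i|B_i(r)|$ and $V^{\max}(r)=\max_i|B_i(r)|$. The weighted Laplacian is $L$, with largest eigenvalue $\rho(L)$ and smallest positive eigenvalue $\rho_2(L)$. We write $H=\one\one^\top/n$ and $\bar y=\frac1n\sum_iy_i$. An $n\times n$ matrix acts on $\bm y=\col(y_1,\dots,y_n)$ through its Kronecker product with $I_p$. The norm $\|\cdot\|$ is the Euclidean or operator norm. Constants hidden in $\calO$, $\Omega$, and $\Theta$ are absolute unless stated otherwise.

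\section{Primal--Dual SGD Algorithm with Cluster Averaging}\label{sec:alg}
Time is divided into rounds. In a round, each agent first requests up to $b$ stochastic gradients of its own function, at adaptively chosen points, and then sends messages to its neighbors. The setting of \cite{yi} is $b=1$, and larger $b$ covers minibatches and local steps. The agents know the network and the constants in the assumptions below. Their computations, randomness, and messages are unrestricted, although our algorithm broadcasts only one $p$-dimensional vector per agent and round.

Let $\chi\ge\max\{2,\rho(L)/\rho_2(L)\}$. The algorithm uses three averaging operations.

\emph{Exact averaging.} Summing up a shortest-path tree and sending the mean back down applies $H$ in at most $2D$ rounds.

\emph{Accelerated gossip.} As in \cite{scaman}, the rescaled Chebyshev polynomial $P_t$ of degree $t$ for the interval $[\rho(L)/\chi,\rho(L)]$ satisfies $P_t(0)=1$ and
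\begin{align}\label{eq:cheb}
\|P_t(L)-H\|\le2\Big(\frac{\sqrt\chi-1}{\sqrt\chi+1}\Big)^t\le2e^{-2t/\sqrt\chi}.
\end{align}
Let $P=P_t(L)$ with $t=\lceil2\sqrt\chi\rceil$ if $\sqrt\chi\le D$, and let $P=H$ otherwise. Applying $P$ takes $\calO(\min\{\sqrt\chi,D\})$ rounds, and
\begin{align}\label{eq:P}
P=P^\top,\qquad P\one=\one,\qquad\|P-H\|\le1/16.
\end{align}

\emph{Cluster averaging.} Given an integer $r\ge1$, choose a maximal set of centers at pairwise distances greater than $2r$. Assign each agent to its nearest center, breaking ties by a fixed order of the centers. Each cluster contains the ball of radius $r$ around its center, so there are at most $n/V^{\min}(r)$ clusters. A shortest path from an agent to its center has length at most $2r$ and stays in the cluster. Hence the orthogonal projection $\Pi_r$ that replaces each entry by its cluster mean can be applied in $4r$ rounds.

Given radii $r_0\le r_1\le\cdots$, set $M_0=H$ and $M_k=P\Pi_{r_k}$ for $k\ge1$. With $\eta=1/L_f$, the primal variable $\bm x_k$ and the dual variable $\bm v_k$ are updated by
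\begin{align}\label{eq:alg}
\bm z_k=\bm x_k-\eta(\bm g_k+\bm v_k),\qquad
\bm x_{k+1}=M_k\bm z_k,\qquad
\bm v_{k+1}=\bm v_k+\frac{\bm z_k-\bm x_{k+1}}{\eta}.
\end{align}
This is the exact diffusion, or $\mathrm D^2$, recursion \cite{ed,d2} with a different mixing step. The factor $P$ contracts disagreement by a constant, and $\Pi_{r_k}$ suppresses the noise.

\begin{algorithm}[ht]
\caption{Primal--Dual SGD with Cluster Averaging}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input}: $K$, radii $r_0\le\dots\le r_{K-1}$, and an index $k^*\le K$, which agent $1$ announces to all.
\STATE \textbf{Initialize}: $x_{i,0}=v_{i,0}=0$ for all $i\in[n]$.
\FOR{$k=0,\dots,K-1$}
\STATE In $r_k$ rounds, each agent $i$ draws $br_k$ stochastic gradients at $x_{i,k}$, with mean $g_{i,k}$.
\STATE The agents perform the update \eqref{eq:alg}.
\ENDFOR
\STATE \textbf{Output}: $\hat x=\bar x_{k^*}$, delivered to every agent by exact averaging.
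\end{algorithmic}
\end{algorithm}

\section{Convergence Rate Analysis}\label{sec:main}
We work under the standing assumptions of \cite{yi}, with the constants made explicit.

\begin{assumption}\label{as:1}
The graph $\calG$ is connected, $n\ge2$, $\chi\ge2$, and $\rho(L)/\rho_2(L)\le\chi$.
\end{assumption}
\begin{assumption}
The value $f^*=\inf f$ is finite, and $f(0)-f^*\le\Delta$.
\end{assumption}
\begin{assumption}
Each $\nabla f_i$ is $L_f$-Lipschitz.
\end{assumption}
\begin{assumption}\label{as:4}
A query $x$ of agent $i$ is answered by $g_i(x,\xi)$, where $\xi$ is drawn independently for each query, $\E g_i(x,\xi)=\nabla f_i(x)$, and $\E\|g_i(x,\xi)-\nabla f_i(x)\|^2\le\sigma^2$.
\end{assumption}

Two kinds of graph parameters enter the results. The first measures how long it takes to gather $s$ samples at one place when $b=1$:
\[
\overline r(s)=\min\{r\ge1:rV^{\min}(r)\ge s\},\qquad
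\underline r(s)=\min\{r\ge1:rV^{\max}(r)\ge s\},
\]
where $r$ ranges over the integers. The second is the \emph{separation number} $\vartheta$. It is the largest integer $t$ for which there are vectors $u_i,w_i$, $i\in[n]$, in the unit ball of some $\R^q$ such that
\begin{subequations}
\begin{align}
&w_i^\top\bar u\ge1/4\quad\text{for all }i,\label{eq:cert1}\\
&w_i^\top u_{i'}=0\quad\text{whenever }\dist(i,i')<t.\label{eq:cert2}
\end{align}
\end{subequations}
Informally, agent $i$ needs a direction $w_i$ that the network supplies on average but that no nearby agent supplies. The definition is modeled on Lov\'asz's orthogonal representations \cite{lovasz}. We have $1\le\vartheta\le D$ by Lemma~\ref{lem:sep}. Finally, with $m=\min\{\sqrt\chi,n\}$, set
\begin{align*}
\overline\tau(s)&=\min\{\sqrt\chi,D\}+\overline r(s),&
\underline\tau(s)&=\vartheta+\underline r(s),\\
\tau^*(s)&=\frac sn+m\log\Big(2+\frac s{m^2}\Big),&
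D^*&=m\log\Big(2+\frac nm\Big).
\end{align*}
Below, $c_0>0$ is a sufficiently small absolute constant.

\subsection{Find Stationary Points}
Let $T_{\rm st}(\calG)$ be the least $T$ with the following property. In every dimension $p$ there is a $T$-round algorithm in which agent $1$ outputs $\hat x$ with $\E\|\nabla f(\hat x)\|^2\le\epsilon$, for all functions and oracles satisfying the assumptions. In this subsection $s=\sigma^2/(b\epsilon)$.

\begin{theorem}\label{thm:up}
Suppose Assumptions~\ref{as:1}--\ref{as:4} hold and $\epsilon\le L_f\Delta$. Run Algorithm~\ref{alg} with $K=\lceil16L_f\Delta/\epsilon\rceil$, $r_k=\overline r(12s)$, and $k^*$ uniform on $\{0,\dots,K-1\}$. Then
\[
\E\|\nabla f(\hat x)\|^2\le\epsilon,\qquad
\frac1K\sum_{k=0}^{K-1}\E\Big[\frac1n\sum_{i=1}^n\|x_{i,k}-\bar x_k\|^2\Big]\le\frac{\epsilon}{L_f^2},
\]
and the number of rounds is $\calO\big(\frac{L_f\Delta}{\epsilon}\overline\tau(s)+D\big)$.
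\end{theorem}
\begin{proof}See Appendix~\ref{app:up}.\end{proof}

\begin{theorem}\label{thm:low}
Suppose Assumption~\ref{as:1} holds and $\epsilon\le c_0L_f\Delta$. Then
\[
T_{\rm st}(\calG)=\Omega\Big(\frac{L_f\Delta}{\epsilon}\underline\tau(s)+D\Big).
\]
The first term remains a lower bound if the output may use the data of all agents at no cost. If $b=1$, then $\Omega(\frac{L_f\Delta}{\epsilon}\underline r(s))$ rounds are needed even when all agents have the same function and oracle.
\end{theorem}
\begin{proof}See Appendix~\ref{app:low}.\end{proof}

\begin{remark}
The second statement covers outputs such as the network average of a random iterate, as used in \cite{yi}. The third matches the upper bound of \cite{tr} for unit computation and link times, where the lower bound of \cite{tr} is smaller by a factor $\log n$.
\end{remark}

\begin{theorem}[\bf Optimal Rate]\label{thm:opt}
Let $n\ge2$, $\chi\ge2$, $\sigma\ge0$, $b\ge1$, and $\epsilon\le c_0L_f\Delta$. Over all weighted graphs on $n$ agents that satisfy Assumption~\ref{as:1},
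\[
\max_\calG T_{\rm st}(\calG)=\Theta\Big(\frac{L_f\Delta}{\epsilon}\Big(\frac{\sigma^2}{nb\epsilon}+m\log\Big(2+\frac{\sigma^2}{m^2b\epsilon}\Big)\Big)+m\log\Big(2+\frac nm\Big)\Big),
\]
and Algorithm~\ref{alg} attains this order.
\end{theorem}

\begin{corollary}[\bf Linear Speedup]\label{cor}
In Theorem~\ref{thm:opt}, the complexity is within a constant factor of $L_f\Delta\sigma^2/(nb\epsilon^2)$ if and only if $s=\Omega(nD^*)$, where each of the two constants depends only on the other. For $b=1$, the optimal transient time is therefore
\[
\Theta\Big(\frac{L_f\Delta}{\sigma^2}\,nm^2\log^2\Big(2+\frac nm\Big)\Big).
\]
\end{corollary}
\begin{proof}Both statements are proved in Appendix~\ref{app:opt}.\end{proof}

\begin{remark}
Take $b=1$, $\chi\le n$, and $\sigma^2/\epsilon=n\sqrt\chi$. Then the complexity is larger than \eqref{eq:old} by a factor $\Theta(\log n)$. Local steps do not help: for any $b$, keeping the total number $nbT$ of samples at the centralized order costs $\Omega(\frac{L_f\Delta}{\epsilon}D^*)$ rounds. On the other hand, for $s=\calO(m^2)$ the leading term has no logarithm, and it improves on the diameter bound of \cite{tr} by a factor of up to $\log(2+n/m)$. The sufficiency part of Corollary~\ref{cor} could also be deduced from \cite{tr}. The new part is necessity.
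\end{remark}

\subsection{Find Global Optimum}
\begin{assumption}\label{as:pl}
For some $\nu\in(0,L_f]$, we have $\|\nabla f(x)\|^2\ge2\nu(f(x)-f^*)$ for all $x$.
\end{assumption}
Define $T_{\rm PL}(\calG)$ like $T_{\rm st}(\calG)$, with Assumption~\ref{as:pl} added and with the goal $\E f(\hat x)-f^*\le\epsilon$. Put $\kappa=L_f/\nu$, $J=\lceil\log_2(\Delta/\epsilon)\rceil$, and $s_h=2^h\sigma^2/(b\nu\Delta)$.

\begin{theorem}[\bf Optimal Rate]\label{thm:pl}
Suppose Assumptions~\ref{as:1}--\ref{as:pl} hold and $\epsilon<\Delta$.

(i) Run Algorithm~\ref{alg} in $J$ stages of $\lceil6\kappa\rceil$ iterations, with radius $\overline r(12s_h)$ in stage $h$ and with $k^*=K$. Then $\E f(\hat x)-f^*\le\epsilon$, and the number of rounds is $\calO(\kappa\sum_{h=1}^J\overline\tau(s_h)+D)$.

(ii) If $\kappa\ge1/c_0$ and $\epsilon\le c_0\Delta$, then $T_{\rm PL}(\calG)=\Omega(\kappa\sum_{h=1}^J\underline\tau(s_h)+D)$.

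(iii) Under the conditions of (ii), and with $\lambda=\log(2+\sigma^2/(m^2b\nu\epsilon))$,
\[
\max_\calG T_{\rm PL}(\calG)=\Theta\Big(\frac{\kappa\sigma^2}{nb\nu\epsilon}+\kappa m\big(J+\lambda\min\{\lambda,J\}\big)+D^*\Big).
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:pl}.\end{proof}

\begin{remark}
Part (i) does not need the condition $\inf f_i>-\infty$ used in \cite{yi}. The terms $\kappa\sigma^2/(\nu\epsilon)$ for one agent and $\kappa\sqrt\chi J$ for exact gradients are known to be necessary \cite{masiha,ou,bai}. The term $\kappa m\lambda\min\{\lambda,J\}$ comes from the interaction of noise and network.
\end{remark}

\subsection{Vertex-Transitive Networks}
On a vertex-transitive graph all balls of a given radius have the same size, so $\overline r=\underline r$. The remaining gap between $\sqrt\chi$ and $\vartheta$ can be closed by a better choice of $P$.

\begin{theorem}\label{thm:vt}
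Let $\calG$ be connected and vertex-transitive. Under the conditions of Theorem~\ref{thm:low} and Theorem~\ref{thm:pl}(ii), respectively,
\[
T_{\rm st}(\calG)=\Theta\Big(\frac{L_f\Delta}{\epsilon}\underline\tau\Big(\frac{\sigma^2}{b\epsilon}\Big)+D\Big),\qquad
T_{\rm PL}(\calG)=\Theta\Big(\kappa\sum_{h=1}^J\underline\tau(s_h)+D\Big).
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:vt}.\end{proof}

\begin{remark}
The algorithm behind Theorem~\ref{thm:vt} may forward many vectors in one round. One vector suffices whenever $\overline\tau=\calO(\underline\tau)$. By Lemmas~\ref{lem:vol} and~\ref{lem:sep}, this holds on complete graphs, cycles, and bounded-degree expanders, where $\underline\tau(s)$ has order $s/n+1$, $s/n+n$, and $s/n+\log(2+s)$, respectively. For expanders the constants depend on the degree and on $\chi$.
\end{remark}

\section{Conclusions}\label{sec:conc}
We determined the worst-case complexity of distributed stochastic nonconvex optimization up to absolute constants, with and without the P--{\L} condition. Linear speedup requires a logarithmic factor that earlier lower bounds missed, and a primal--dual SGD algorithm pays exactly that factor. On vertex-transitive networks we determined the complexity graph by graph. For a given irregular network, $\underline\tau$ and $\overline\tau$ can differ by more than a constant, and the exact complexity remains open. Our lower bounds use a large dimension, and our algorithm uses knowledge of the network. We have not studied fixed dimensions or unknown networks.

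\appendix

\subsection{Useful Lemmas}
Since ball sizes are nondecreasing, the functions $\overline r$ and $\underline r$ are nondecreasing, and for every positive integer $k$,
\begin{align}\label{eq:radii}
\overline r(ks)\le k\,\overline r(s),\qquad\underline r(ks)\le k\,\underline r(s),\qquad
s/n\le\underline r(s)\le\overline r(s)\le D+\lceil s/n\rceil.
\end{align}

\begin{lemma}\label{lem:vol}
Under Assumption~\ref{as:1}, $\overline\tau(s)=\calO(\tau^*(s))$ for all $s\ge0$, and $D=\calO(D^*)$.
\end{lemma}
\begin{proof}
If $m=n$, use $D<n$ and \eqref{eq:radii}. Otherwise $m=\sqrt\chi<n$, and we follow Tanner's argument \cite{tanner}. The set $S=B_i(\lceil m\rceil)$ has at least $m$ agents, by connectivity. Let $\one_S$ be its indicator vector. The vector $y=P_t(L)\one_S$ is supported on $B_i(\lceil m\rceil+t)$, and its entries sum to $|S|$. By \eqref{eq:cheb}, $\|y\|^2\le|S|^2/n+4e^{-4t/m}|S|$. The Cauchy--Schwarz inequality gives
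\[
\frac1{|B_i(\lceil m\rceil+t)|}\le\frac{\|y\|^2}{|S|^2}\le\frac1n+\frac{4e^{-4t/m}}{m}.
\]
With $t=\lceil\frac m4\log(2+8s/m^2)\rceil$ and $r=\lceil m\rceil+t+\lceil2s/n\rceil$, this yields $s/(rV^{\min}(r))\le\frac12+\frac12$. Thus $\overline r(s)\le r=\calO(\tau^*(s))$. With $t=\lceil\frac m4\log(5n/m)\rceil$, every ball of radius $\lceil m\rceil+t$ has more than $n/2$ agents. Any two such balls meet, so $D\le2(\lceil m\rceil+t)$.
\end{proof}

\begin{lemma}\label{lem:sep}
If $S$ and $S'$ are disjoint sets of at least $n/4$ agents each, then $\vartheta\ge\dist(S,S')/2$. Moreover, $1\le\vartheta\le D$.
\end{lemma}
\begin{proof}
Let $e_1,e_2$ be the standard basis of $\R^2$. Put $u_i=e_1$ on $S$, $u_i=e_2$ on $S'$, and $u_i=0$ elsewhere. Put $w_i=e_2$ if $\dist(i,S)<\dist(i,S')$, and $w_i=e_1$ otherwise. Then \eqref{eq:cert1} holds. If $w_i^\top u_{i'}\ne0$, then $i'$ lies in a set that is at least as far from $i$ as the other one, so $\dist(i,i')\ge\dist(S,S')/2$. Such sets exist for all $n\ge2$, so $\vartheta\ge1$. For $t>D$, \eqref{eq:cert2} contradicts \eqref{eq:cert1}.
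\end{proof}

\begin{lemma}\label{lem:graph}
For all $n\ge2$ and $\chi\ge2$ there is a weighted graph on $n$ agents that satisfies Assumption~\ref{as:1}, $D=\Omega(D^*)$, and $\underline\tau(s)=\Omega(\tau^*(s))$ for all $s\ge0$.
\end{lemma}
\begin{proof}
There is an absolute $\gamma_0>0$ such that, for every $n_0\ge2$, some connected graph $X$ on $n_0$ vertices has maximum degree at most $4$ and smallest positive Laplacian eigenvalue at least $\gamma_0$. For large $n_0$ this follows from Friedman's theorem \cite{friedman}: with probability tending to one, all nontrivial adjacency eigenvalues of a random $4$-regular graph are at most $2\sqrt3+0.1$. For the finitely many other $n_0$, take a path.

\emph{Subdivision.} Take $n_0=\max\{2,\lfloor n/(2m)\rfloor\}$, and let $n_1\in[n_0-1,2n_0]$ be the number of edges of $X$. Distribute $n-n_0$ new vertices over these edges as evenly as possible, and call the result $\calG'$. If $n\ge4m$, then $(n-n_0)/n_1\in[m/2,6m]$. If $n<4m$, then $\calG'$ is a path of length $n-1$, and $n\ge m$. In both cases each edge of $X$ becomes a path of length between $m/2$ and $8m$, and $n/n_1\ge m/2$.

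\emph{Spectrum.} Let $L'$ be the unweighted Laplacian of $\calG'$, so $\rho(L')\le8$. Take $y\in\R^n$ with mean $c$ on the vertices of $X$. Applying the Cauchy--Schwarz inequality along each path gives $\sum_{i\in X}(y_i-c)^2\le8m\,y^\top L'y/\gamma_0$. Comparing each new vertex with one end of its path gives
\[
\sum_{i=1}^n(y_i-c)^2\le(1+64m)\sum_{i\in X}(y_i-c)^2+128m^2\,y^\top L'y.
\]
Hence $\rho_2(L')\ge c_1/m^2$ for an absolute $c_1>0$.

Let $k_0=\lceil16/c_1\rceil$ and $L=I-(I-L'/8)^{k_0}$. This is a weighted Laplacian of the graph $\calG$ that joins agents at distance at most $k_0$ in $\calG'$. We have $\rho(L)\le1$ and $\rho_2(L)\ge1-e^{-2/m^2}\ge1-e^{-2/\chi}\ge1/\chi$, where the last step uses $\chi\ge2$. So Assumption~\ref{as:1} holds.

\emph{Separation.} Order the agents by their distance in $\calG'$ from the vertex set of $X$. Let $S$ and $S'$ be the first and the last $\lceil n/4\rceil$ agents. Each distance value is taken by at most $2n_1$ agents. At least $n/2$ agents lie between the last agent of $S$ and the first agent of $S'$, inclusive, so they take at least $n/(4n_1)\ge m/8$ values. The distance between $S$ and $S'$ in $\calG'$ is thus at least $\max\{1,m/8-1\}\ge m/16$. Lemma~\ref{lem:sep} gives $D\ge\vartheta\ge m/(32k_0)$.

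\emph{Volume.} A ball of radius $r$ in $\calG'$ contains at most $2\cdot5^{2r/m}$ vertices of $X$. It is covered by the paths incident to these vertices and the path through its center, and each path has at most $9m$ vertices. So in $\calG$ we have $V^{\max}(r)\le81m\,e^{c_2r/m}$, with $c_2=k_0\log25$. It follows that
\[
D\ge\frac m{c_2}\log\frac n{81m},\qquad\underline r(s)\ge\frac m{c_2+1}\log\frac s{81m^2}.
\]
Together with $D\ge\vartheta=\Omega(m)$ and $\underline r(s)\ge s/n$, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:up}}\label{app:up}
For a random stacked vector, let $\rms{\bm y}^2=\frac1n\E\|\bm y\|^2$. Put $\bm e_k=(I-H)\bm x_k$ and
\[
W_k=2L_f\E[f(\bar x_k)-f^*],\quad G_k=\E\|\nabla f(\bar x_k)\|^2,\quad
E_k=L_f^2\rms{\bm e_k}^2,\quad\theta_k=\frac{\sigma^2}{br_kV^{\min}(r_k)}.
\]

\begin{lemma}\label{lem:lyap}
Suppose Assumptions~\ref{as:1}--\ref{as:4} hold, and $P$ is any matrix satisfying \eqref{eq:P}. Let $\gamma=0$, or let Assumption~\ref{as:pl} hold and $\gamma=1/(4\kappa)$. With $\omega_k=(1-\gamma)^{-k-1}$ and sums over $0\le k<K$,
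\begin{subequations}
\begin{align}
\sum\omega_kE_k&\le\frac12\sum\omega_k(G_k+\theta_k),\label{eq:cons}\\
\omega_{K-1}W_K+\frac14\sum\omega_kG_k&\le2L_f\Delta+\frac32\sum\omega_k\theta_k.\label{eq:lyap}
\end{align}
\end{subequations}
\end{lemma}
\begin{proof}
Let $\bm d_k=\col(\nabla f_1(x_{1,k}),\dots,\nabla f_n(x_{n,k}))$ and $\bm\zeta_k=\bm g_k-\bm d_k$. Given the past, the blocks of $\bm\zeta_k$ are independent and centered, with second moments at most $\sigma^2/(br_k)$. Since $V^{\min}\le n$,
\begin{align}\label{eq:gbar}
\E\|\bar g_k-\nabla f(\bar x_k)\|^2\le E_k+\theta_k.
\end{align}
Every $M_k$ preserves averages, so $\bar v_k=0$ and $\bar x_{k+1}=\bar x_k-\eta\bar g_k$. Smoothness and $\eta=1/L_f$ give
\[
f(\bar x_{k+1})\le f(\bar x_k)-\frac\eta2\|\nabla f(\bar x_k)\|^2+\frac\eta2\|\bar g_k-\nabla f(\bar x_k)\|^2.
\]
For both choices of $\gamma$ we have $G_k\ge4\gamma W_k$. Therefore
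\begin{align}\label{eq:desc}
W_{k+1}\le(1-\gamma)W_k-\tfrac34G_k+E_k+\theta_k.
\end{align}

We turn to the disagreement. The common start and $M_0=H$ give $\bm e_0=\bm e_1=0$. From \eqref{eq:alg}, $\eta\bm v_k=\bm x_{k-1}-\eta\bm g_{k-1}-\bm x_k$ for $k\ge1$. Since $(M_k-H)\one=0$,
\begin{align}\label{eq:erec}
\bm e_{k+1}=(M_k-H)\big(2\bm e_k-\bm e_{k-1}-\eta(\bm d_k-\bm d_{k-1})-\eta\bm\zeta_k+\eta\bm\zeta_{k-1}\big),\quad k\ge1.
\end{align}
We have $M_k-H=(P-H)\Pi_{r_k}$. This matrix has operator norm at most $1/16$ and rank at most $n/V^{\min}(r_k)$, so its squared Frobenius norm is at most $n/(256V^{\min}(r_k))$. As the radii are nondecreasing, both $\rms{(M_k-H)\bm\zeta_k}$ and $\rms{(M_k-H)\bm\zeta_{k-1}}$ are at most $\sqrt{\theta_{k-1}}/16$. By smoothness and \eqref{eq:gbar},
\[
\rms{\bm d_k-\bm d_{k-1}}\le L_f\rms{\bm x_k-\bm x_{k-1}}\le\sqrt{E_k}+2\sqrt{E_{k-1}}+\sqrt{G_{k-1}}+\sqrt{\theta_{k-1}}.
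\]
The triangle inequality in \eqref{eq:erec} now gives
\[
16\sqrt{E_{k+1}}\le3\sqrt{E_k}+3\sqrt{E_{k-1}}+\sqrt{G_{k-1}}+3\sqrt{\theta_{k-1}}.
\]
By the Cauchy--Schwarz inequality and $28/256\le1/8$,
\[
E_{k+1}\le\tfrac18(E_k+E_{k-1}+G_{k-1}+\theta_{k-1}).
\]
Multiply by $\omega_{k+1}$, sum over $1\le k\le K-2$, and use $\omega_{k+1}\le\frac43\omega_k$. The result is
\[
\sum\omega_kE_k\le\frac7{18}\sum\omega_kE_k+\frac29\sum\omega_k(G_k+\theta_k),
\]
which implies \eqref{eq:cons}. Finally, multiply \eqref{eq:desc} by $\omega_k$, sum, and apply \eqref{eq:cons} to obtain \eqref{eq:lyap}.
\end{proof}

To prove Theorem~\ref{thm:up}, take $\gamma=0$. The choice of $r_k$ gives $\theta_k\le\epsilon/12$. By \eqref{eq:lyap}, $\frac1K\sum G_k\le8L_f\Delta/K+\epsilon/2\le\epsilon$, and then \eqref{eq:cons} gives $\frac1K\sum E_k\le\epsilon$. An iteration with $k\ge1$ takes $5r_k+\calO(\min\{\sqrt\chi,D\})$ rounds, which is $\calO(\overline\tau(s))$ by \eqref{eq:radii}. Announcing $k^*$, applying $M_0$, and forming the output take $\calO(D)$ further rounds. \hfill$\square$

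\subsection{Proof of Theorem~\ref{thm:low}}\label{app:low}
The hard instance is a chain, as in \cite{carmon}, whose last active link is hidden by subsampling, as in \cite{arjevani}. Each link consists of many independently rotated copies of the vectors $u_i,w_i$, and a constant fraction of the copies must be discovered before the next link becomes active. Links that require several discoveries also appear in \cite{tyurin}.

\emph{The functions.} Let $\phi$ be the odd function with $\phi'(y)=\min\{1,\max\{0,(3-|y|)/2\}\}$. Then $|\phi|\le2$, $\phi(y)=y$ on $[-1,1]$, and $\phi'$ is $\frac12$-Lipschitz. Let $\varphi(y)=\frac12\phi(12y)$, which is odd, nondecreasing, and equal to $1$ on $[\frac14,\infty)$. Fix a nondecreasing $C^2$ function $\Psi$ that equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$.

Let $u_i,w_i$ be vectors in the unit ball of $\R^q$ that satisfy \eqref{eq:cert1}. Fix scales $a_1\ge\dots\ge a_N>0$, an integer $d$, and orthogonal $q\times q$ matrices $U_{j,\ell}$ for $j\in[N]$ and $\ell\in[d]$. In this appendix a point $x\in\R^{Ndq}$ is split into blocks $x_j=\col(x_{j,1},\dots,x_{j,d})$ with $x_{j,\ell}\in\R^q$. Put $z_{j,\ell}=\sqrt d\,U_{j,\ell}^\top x_{j,\ell}/a_j$ and
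\[
A_{i,j}(x)=\frac1d\sum_{\ell=1}^d\phi(u_i^\top z_{j,\ell}),\qquad
S_{i,j}(x)=\frac1d\sum_{\ell=1}^d\varphi(w_i^\top z_{j,\ell}),\qquad S_{i,0}=1.
\]
Define
\begin{align}\label{eq:hard}
F_i(x)=\frac12\|x\|^2-\sum_{j=1}^Na_j^2\,\Psi(S_{i,j-1}(x))\,(A_{i,j}(x)+2),\qquad F=\frac1n\sum_{i=1}^nF_i.
\end{align}
The $j$th term of the sum is called link $j$ of agent $i$. It is \emph{active} at $x$ if $S_{i,j-1}(x)>\frac14$. Otherwise it vanishes at $x$, together with its gradient. Let $x^*$ be the point at which all $z_{j,\ell}$ equal $\bar u$. Block $j$ is \emph{solved} at $x$ if $\|x_j-x_j^*\|\le a_j/12$.

\begin{lemma}\label{lem:hard}
Each $\nabla F_i$ is $L_0$-Lipschitz for an absolute constant $L_0$, and $F^*=\inf F=F(x^*)$. Moreover:

(a) $F(0)-F^*\le3\sum_ja_j^2$, and $F(x)-F^*\ge\frac14\|x-x^*\|^2$ for all $x$.

(b) If block $j$ is solved at $x$, then $S_{i,j}(x)\ge\frac12$ for all $i$.

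(c) If $j^*$ is the first unsolved block at $x$, then $\|\nabla F(x)\|\ge a_{j^*}/24$.

(d) If $\sum_{j'>j}a_{j'}^2\le\Lambda a_j^2$ for all $j$, then $F-F^*\le(6+5760\Lambda)\|\nabla F\|^2$ everywhere.
\end{lemma}
\begin{proof}
The functions $A_{i,j}$ and $S_{i,j}$ depend only on block $j$. Direct differentiation gives $\|\nabla A_{i,j}\|\le1/a_j$ and $\|\nabla S_{i,j}\|\le6/a_j$, and these gradients are Lipschitz with constants $1/(2a_j^2)$ and $36/a_j^2$. Also $0\le A_{i,j}+2\le4$ and $a_j\le a_{j-1}$. By the product rule, the gradient of each link is Lipschitz with an absolute constant. Links of the same parity depend on disjoint blocks, so the same holds for $F_i$.

By \eqref{eq:cert1}, $S_{i,j}(x^*)=1$. The bound on $\nabla S_{i,j}$ then gives (b).

Write $F=Q+R$, where
\[
Q=\frac12\|x\|^2-\frac1n\sum_{i,j}a_j^2(A_{i,j}+2),\qquad
R=\frac1n\sum_{i,j}a_j^2(1-\Psi(S_{i,j-1}))(A_{i,j}+2)\ge0.
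\]
The function $Q$ is separable over blocks, $\frac12$-strongly convex, and $\frac32$-smooth. Since $|u_i^\top\bar u|\le1$, we have $\phi'(u_i^\top\bar u)=1$, and so $\nabla Q(x^*)=0$. Also $R(x^*)=0$. Hence $F^*=Q(x^*)$ and
\begin{align}\label{eq:sand}
\tfrac14\|x-x^*\|^2\le F(x)-F^*\le\tfrac34\|x-x^*\|^2+R(x).
\end{align}
This gives (a), because $\|x_j^*\|\le a_j$ and $A_{i,j}(0)=0$.

The gradient of $F$ in block $j$ is
\[
\nabla_jF=\nabla_jQ+\frac1n\sum_i\Big(a_j^2(1-\Psi(S_{i,j-1}))\nabla_jA_{i,j}-a_{j+1}^2\Psi'(S_{i,j})(A_{i,j+1}+2)\nabla_jS_{i,j}\Big),
\]
where the last term is absent for $j=N$. The derivative $\varphi'(y)$ is nonnegative, and it is nonzero only if $y<\frac14\le w_i^\top\bar u$. Therefore
\[
(x_j-x_j^*)^\top\nabla_jS_{i,j}=\frac1d\sum_\ell\varphi'(w_i^\top z_{j,\ell})\,(w_i^\top z_{j,\ell}-w_i^\top\bar u)\le0.
\]
Set $j^*=N+1$ if all blocks are solved. By (b), $\Psi(S_{i,j-1})=1$ for all $j\le j^*$. Taking the inner product of $\nabla_jF$ with $x_j-x_j^*$, we obtain
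\[
\|x_j-x_j^*\|\le2\|\nabla_jF\|\quad(j\le j^*),\qquad
\|x_j-x_j^*\|\le2\|\nabla_jF\|+2a_j\quad(j>j^*).
\]
The case $j=j^*$ gives (c). Since $R(x)\le4\sum_{j>j^*}a_j^2$, \eqref{eq:sand} yields $F-F^*\le6\|\nabla F\|^2+10\sum_{j>j^*}a_j^2$. The last sum is empty or, by (c), at most $576\Lambda\|\nabla F\|^2$. This proves (d).
\end{proof}

\emph{The oracle.} Let $\beta=L_f/L_0$, $f_i=\beta F_i$, and $\pi_j=(1+\sigma^2/(2\beta^2a_j^2))^{-1}$. The random variable $\xi$ consists of $d$ independent uniform variables $\xi_\ell\in[0,1]$. For a query $x$ of agent $i$, let $j$ be the last active link of agent $i$ at $x$. In that link replace $A_{i,j}$ by
\[
\hat A_{i,j}=\frac1{d\pi_j}\sum_{\ell:\,\xi_\ell\le\pi_j}\phi(u_i^\top z_{j,\ell}),
\]
and return $\beta$ times the gradient of the resulting expression \eqref{eq:hard}, with $j$ and $\xi$ held fixed. This answer is unbiased. We have
\[
\E\|\nabla(\hat A_{i,j}-A_{i,j})\|^2\le\frac{1-\pi_j}{\pi_ja_j^2},\qquad
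\E(\hat A_{i,j}-A_{i,j})^2\le\frac{4(1-\pi_j)}{\pi_jd}.
\]
These two errors affect different blocks. For $d\ge144\max(\Psi')^2$, the variance is therefore at most $2\beta^2a_j^2(1-\pi_j)/\pi_j=\sigma^2$, and Assumption~\ref{as:4} holds.

\emph{The flow of information.} We may assume that each agent makes exactly $b$ queries per round. An answer \emph{precedes} a query of agent $i$ if $i$ itself obtained it earlier, or if an agent $i'\ne i$ obtained it at least $\dist(i,i')$ rounds earlier. This relation is transitive. A query is a function of the random seed of the algorithm and the answers that precede it.

\begin{lemma}\label{lem:hide}
Let $j_0<N$, and split $T=t_1+\dots+t_{j_0}$ rounds into consecutive phases of lengths $t_1,\dots,t_{j_0}$. Assume the following.

(C) Each query of an agent $i$ in phase $j$ is preceded by at most $1/(16\pi_j)$ answers obtained in phase $j$ by agents $i'$ with $w_i^\top u_{i'}\ne0$.

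Let $d\ge256N(nbT+1)$, and let the $U_{j,\ell}$ be independent and Haar distributed. Let $\hat x$ be any function of the seed and all answers. Then, with probability at least $\frac12$, all blocks $j>j_0$ are unsolved at $\hat x$.
\end{lemma}
\begin{proof}
Consider an auxiliary run, in which queries in phase $j$ are answered as though the chain had only the links $1,\dots,j$. In this run an answer in phase $j$ does not involve the matrices $U_{j',\ell}$ with $j'>j$. If it is given to agent $i'$, it involves $U_{j,\ell}$ only when $\xi_\ell\le\pi_j$, and then only through $U_{j,\ell}u_{i'}$. Indeed, link $j$ is either inactive or the last active link.

Fix a query $x$ of agent $i$ in phase $j$ of the auxiliary run, and fix $j'\ge j$. We claim that
\begin{align}\label{eq:hide}
\Pr\big(S_{i,j'}(x)>\tfrac14\big)\le128/d.
\end{align}
If $j'>j$, let $I=\emptyset$. If $j'=j$, let $I$ be the set of $\ell$ such that $\xi_\ell\le\pi_j$ for at least one of the answers counted in (C). The events $\{\ell\in I\}$ are independent, and each has probability at most $1/16$. By Chebyshev's inequality, $\Pr(|I|>d/8)\le64/d$.

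Now condition on the seed and on all the variables $\xi$. Let $Z$ be the reflection of $\R^q$ that sends $w_i$ to $-w_i$ and fixes $w_i^\perp$. For one $\ell\notin I$, replace $U_{j',\ell}$ by $U_{j',\ell}Z$. This preserves the joint law of the matrices. By induction over time, it changes none of the answers that precede $x$, so it does not change $x$. It therefore flips the sign of $Y_\ell=\varphi(w_i^\top z_{j',\ell})$ and leaves $Y_{\ell'}$ unchanged for $\ell'\ne\ell$.

Thus the variables $Y_\ell$, $\ell\notin I$, are pairwise orthogonal, and $|Y_\ell|\le1$. Their sum has second moment at most $d$, so it exceeds $d/8$ with probability at most $64/d$. Since $dS_{i,j'}(x)\le|I|+\sum_{\ell\notin I}Y_\ell$, the claim \eqref{eq:hide} follows. The same argument with $I=\emptyset$ bounds $\Pr(S_{1,j'}(\hat x)>\frac14)$ by $128/d$ for each $j'>j_0$.

With probability at least $\frac12$, none of these at most $N(nbT+1)$ events occurs. In that case, at each query in phase $j$, all links after $j$ of the querying agent are inactive, so the true answer equals the auxiliary one. By induction the two runs coincide. Lemma~\ref{lem:hard}(b) then shows that all blocks $j>j_0$ are unsolved at $\hat x$.
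\end{proof}

Choose $u_i,w_i$ that also satisfy \eqref{eq:cert2} with $t=\vartheta$. Then (C) holds for
\begin{align}\label{eq:tj}
t_j=\max\Big\{\vartheta,\ \underline r\Big(\frac{\sigma^2}{32b\beta^2a_j^2}\Big)\Big\}.
\end{align}
Indeed, an answer counted in (C) comes from an agent at distance between $\vartheta\ge1$ and $t_j-1$, in an earlier round of the same phase. If $t_j=\vartheta$, there is no such answer. Otherwise, by the definition of $\underline r$, their number is at most
\begin{align}\label{eq:count}
b(t_j-1)V^{\max}(t_j-1)<\frac{\sigma^2}{32\beta^2a_j^2}\le\frac1{16\pi_j}.
\end{align}

We can now prove Theorem~\ref{thm:low}. Let $a_j=a$ for all $j$, with $\beta^2a^2=1200\epsilon$. Let $N=\lfloor\beta\Delta/(3600\epsilon)\rfloor$, which is at least $2$ if $c_0$ is small, and let $j_0=N-1$. By Lemma~\ref{lem:hard}(a), $f(0)-f^*\le\Delta$. By Lemmas~\ref{lem:hide} and~\ref{lem:hard}(c), any algorithm with at most $(N-1)t_1$ rounds has
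\[
\E\|\nabla f(\hat x)\|^2\ge\frac12\cdot\frac{\beta^2a^2}{576}>\epsilon.
\]
This is an average over the matrices $U_{j,\ell}$, so it also holds for some fixed choice of them. By \eqref{eq:radii}, $(N-1)t_1=\Omega(\frac{L_f\Delta}{\epsilon}\underline\tau(s))$. The output was allowed to use all answers.

For the statement on identical agents, take $q=1$ and $u_i=w_i=1$, and drop $\vartheta$ from \eqref{eq:tj}. When $b=1$, every preceding answer comes from an earlier round. So (C) is trivial if $t_j=1$, and it follows from \eqref{eq:count} otherwise.

It remains to prove the term $D$. Some agent $i_0$ is at distance at least $D/2$ from agent $1$. Take $p=1$ and exact gradients. Let $f_i(x)=L_fx^2/2$ for $i\ne i_0$, and $f_{i_0}(x)=L_fx^2/2\pm n\sqrt{2L_f\Delta}\,x$. For either sign, $f(0)-f^*=\Delta$. If $T<D/2$, the output of agent $1$ does not depend on the sign. For one of the signs we then have $\E\|\nabla f(\hat x)\|^2\ge2L_f\Delta>\epsilon$ and $\E f(\hat x)-f^*\ge\Delta$. \hfill$\square$

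\subsection{Proofs of Theorem~\ref{thm:opt} and Corollary~\ref{cor}}\label{app:opt}
The upper bound in Theorem~\ref{thm:opt} follows from Theorem~\ref{thm:up} and Lemma~\ref{lem:vol}. The lower bound follows from Theorem~\ref{thm:low} and Lemma~\ref{lem:graph}.

For the corollary, put $y=s/(nm)$ and $y_0=\log(2+n/m)$, so that $D^*=my_0$ and $\tau^*(s)=m(y+\log(2+yn/m))$. If $y=\Omega(y_0)$, then $\log(2+yn/m)\le y_0+\log(1+y)=\calO(y)$. So both $\tau^*(s)$ and $D^*$ are $\calO(s/n)$.

Conversely, suppose that $\log(2+yn/m)\le Cy$ for a constant $C$. Then $y\ge(\log2)/C$. Hence $\log(2+yn/m)=\Omega(y_0)$, and so $y=\Omega(y_0)$, with constants depending only on $C$.

For $b=1$, the number of rounds at the threshold $s=nD^*$ is of order
\[
\frac{L_f\Delta}{\epsilon}\cdot\frac sn=\frac{L_f\Delta}{\sigma^2}\cdot\frac{s^2}n=\frac{L_f\Delta}{\sigma^2}\,n(D^*)^2.
\]
This is the stated transient time. \hfill$\square$

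\subsection{Proof of Theorem~\ref{thm:pl}}\label{app:pl}
(i) Take $\gamma=1/(4\kappa)$ in Lemma~\ref{lem:lyap}. Then $(1-\gamma)^{\lceil6\kappa\rceil}\le e^{-3/2}\le\frac14$, and in stage $h$ we have $\theta_k\le2^{-h}\nu\Delta/12$. Dividing \eqref{eq:lyap} by $\omega_{K-1}$ gives
\[
W_K\le2L_f\Delta\,4^{-J}+\frac32\sum_{h=1}^J4^{-(J-h)}\,\frac1\gamma\cdot\frac{2^{-h}\nu\Delta}{12}\le2L_f\Delta\,2^{-J}\le2L_f\epsilon.
\]
The rounds are counted as in Appendix~\ref{app:up}.

(ii) We use the instance of Appendix~\ref{app:low} with geometrically decreasing scales, as in \cite{yue,ou}. Let $N_0=\lfloor\kappa/(24000L_0)\rfloor$. If $c_0$ is small, then $N_0\ge1$ and $J\ge15$. The chain has $J-13$ groups of $N_0$ links each, and in group $h$ we take
\[
a_j^2=\frac{2^{-h}\Delta}{3\beta N_0}.
\]
By Lemma~\ref{lem:hard}(a), $f(0)-f^*\le\Delta$. Lemma~\ref{lem:hard}(d) applies with $\Lambda=2N_0$ and gives
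\[
f-f^*\le\frac{11526N_0}{\beta}\|\nabla f\|^2\le\frac1{2\nu}\|\nabla f\|^2.
\]
So Assumption~\ref{as:pl} holds.

Apply Lemma~\ref{lem:hide} with $j_0=(J-14)N_0$ and the phase lengths \eqref{eq:tj}. With probability at least $\frac12$, the whole last group is unsolved at the output. By Lemma~\ref{lem:hard}(a) and $\epsilon<2^{1-J}\Delta$,
\[
\E f(\hat x)-f^*\ge\frac12\cdot\frac{\beta N_0}{4}\cdot\frac{a_N^2}{144}=\frac{2^{13-J}\Delta}{3456}>\epsilon.
\]
In group $h$ we have $\beta^2a_j^2=\calO(2^{-h}\nu\Delta)$, so $t_j=\Omega(\underline\tau(s_h))$ by \eqref{eq:radii}. Hence $T_{\rm PL}(\calG)=\Omega(\kappa\sum_{h=1}^{J-14}\underline\tau(s_h))$. Since $\underline\tau(2s)\le2\underline\tau(s)$, adding the last $14$ terms changes this sum by at most a constant factor. The quadratic instance at the end of Appendix~\ref{app:low} satisfies Assumption~\ref{as:pl} and gives the term $D$.

(iii) By (i), (ii), and Lemmas~\ref{lem:vol} and~\ref{lem:graph}, the worst-case complexity is $\Theta(\kappa\sum_{h=1}^J\tau^*(s_h)+D^*)$. We have $s_h=2^{h-J}s_J$ and $s_J=\Theta(\sigma^2/(b\nu\epsilon))$. So $\sum_hs_h/n=\Theta(\sigma^2/(nb\nu\epsilon))$, and
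\[
\sum_{h=1}^J\log\Big(2+\frac{s_h}{m^2}\Big)=\Theta\Big(\sum_{k=0}^{J-1}\big(1+\max\{0,\lambda-k\log2\}\big)\Big)=\Theta\big(J+\lambda\min\{\lambda,J\}\big).
\]
This proves (iii). \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:vt}}\label{app:vt}
The lower bounds are Theorem~\ref{thm:low} and Theorem~\ref{thm:pl}(ii). Since $\overline r=\underline r$, and since Lemma~\ref{lem:lyap} uses only \eqref{eq:P}, it suffices to find a matrix $P$ that satisfies \eqref{eq:P} and can be applied in $\calO(\vartheta)$ rounds.

Let $\mathcal M$ be the space of matrices $M$ with $M_{ii'}=0$ whenever $\dist(i,i')>\vartheta$. We claim that $\|M-H\|\le\frac14$ for some $M\in\mathcal M$.

Suppose not. The nuclear norm is dual to the operator norm, so there is a matrix $Y$ of nuclear norm at most $1$ such that $Y_{ii'}=0$ whenever $\dist(i,i')\le\vartheta$, and $\frac1n\one^\top Y\one>\frac14$. Averaging over transposition and over the automorphisms of $\calG$ preserves these properties, so we may assume that $Y$ is symmetric and invariant. Then $|Y|=(Y^2)^{1/2}$ is invariant too. By transitivity, all diagonal entries of $|Y|$ are at most $1/n$, and all row sums of $Y$ exceed $\frac14$.

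Let $u_i$ and $w_i$ be the $i$th columns of $\sqrt n\,|Y|^{1/2}$ and $\sqrt n\operatorname{sgn}(Y)|Y|^{1/2}$, respectively. They lie in the unit ball, and $w_i^\top u_{i'}=nY_{ii'}$. Hence they satisfy \eqref{eq:cert1} and \eqref{eq:cert2} with $t=\vartheta+1$. This contradicts the definition of $\vartheta$ and proves the claim.

By the same averaging, we may take $M$ symmetric and invariant. Then $M\one=\mu\one$ with $\mu\ge\frac34$, and $M$ has norm at most $\frac14$ on $\one^\perp$. So $P=(M/\mu)^3$ satisfies \eqref{eq:P}, with $\|P-H\|\le1/27$. It can be applied in $3\vartheta$ rounds, by forwarding each agent's vector to all agents within that distance. \hfill$\square$

\end{document}
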